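\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\tr}{\operatorname{tr}}
\let \la=\lambda
\let \e=\varepsilon
\let \a=\alpha
\let \si=\sigma

\begin{document}

\title[Dimension-free nontangential estimates]
{On the sharp aperture in dimension-free estimates for the nontangential maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_{\a}f$ be the maximal function of the Poisson integral of $f$ over the cones in $\R^{n+1}_+$ of aperture $\a$, and let $1<p<\infty$. We show that the norm of $N_\a$ on $L^p(\R^n)$ is bounded in $n$ if and only if $\a<\sqrt{p-1}$. For larger apertures the norm grows exponentially, and we find the rate. For $\a=\sqrt{p-1}$,
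$$\|N_\a\|_{L^p(\R^n)}\simeq n^{\frac1{4p}},$$
while the weak type $(p,p)$ constant stays bounded. As a consequence, Fatou's theorem on nontangential convergence holds in $L^p$ of the infinite-dimensional torus exactly for $\a\le\sqrt{p-1}$.
\end{abstract}

\keywords{Nontangential maximal function, dimension-free estimates, sharp aperture, Fatou's theorem.}

\subjclass[2020]{42B25, 31B25}

\maketitle

\section{Introduction}
Let $P_tf=e^{-t\sqrt{-\Delta}}f$ be the Poisson integral of a function $f$ on $\R^n$. Define the nontangential maximal function by
$$N_\a f(x)=\sup\{|P_tf(y)|:\ t>0,\ |y-x|<\a t\}\quad(\a>0),$$
and set $P_*f=\sup_{t>0}|P_tf|$. We write $\|T\|_{L^p(\R^n)}$ for the norm of an operator $T$ on $L^p(\R^n)$.

By Stein's maximal theorem for semigroups \cite{S1},
\begin{equation}\label{vert}
\|P_*\|_{L^p(\R^n)}\le \frac{p}{p-1}\quad(1<p<\infty).
\end{equation}
Stein \cite{S3} showed that several other basic inequalities of harmonic analysis also hold with constants independent of $n$, and he asked for an infinite-dimensional theory which would display this uniformity. For centered maximal operators much is now known; see \cite{SS,DGM} and the recent works \cite{CW,SpS,X}. The norm of the uncentered Hardy--Littlewood maximal operator, on the other hand, grows exponentially \cite{GM}.

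We settle the case of the nontangential maximal theorem and of Fatou's theorem. We have not found this case of Stein's question treated, or singled out, in the literature.

The classical proof of the boundedness of $N_\a$ gives nothing here. It rests on the inequality $N_\a f\le c_{n,\a}P_*f$ for $f\ge0$ (see \cite[Ch.~VII]{S2}), and a point mass shows that $c_{n,\a}$ is exponentially large for every $\a>0$.

The closest result known to us is due to Gordina, R\"ockner and Wang \cite{GRW}. They integrated the Harnack inequality of Wang \cite{W} for the heat semigroup and obtained a Harnack inequality for $P_t$. Maximal functions are not considered in \cite{GRW}, but the computation in Section~1 of that paper, combined with (\ref{vert}), gives a dimension-free bound for $N_\a$ when $\a<(p-1)/\sqrt p$.

A heuristic argument indicates what to expect. Take $f=|x|^{-n/p}$ with $n$ large. On the unit sphere $|\nabla f|=n/p$ and $-\Delta f\approx(p-1)(n/p)^2$. Thus, for small $t$, passing from $f$ to $P_tf$ should cost a factor $e^{-t\sqrt{p-1}\,n/p}$, while moving a distance $\a t$ towards the origin gains $e^{\a tn/p}$. The two effects balance at $\a=\sqrt{p-1}$.

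Our main result confirms this threshold and describes the norm on both sides of it.

\begin{theorem}\label{mainr}
Let $1<p<\infty$ and $\a>0$.
\begin{enumerate}
\item[(i)] If $\a^2\le p-1$, then for all $n\ge1$,
$$\|N_\a\|_{L^p(\R^n)}\simeq\min\Big\{\frac1{\sqrt{p-1-\a^2}},\ n^{1/4}\Big\}^{1/p},$$
where the implicit constants depend only on $p$.
\item[(ii)] If $\a^2>p-1$, then
$$\lim_{n\to\infty}\|N_\a\|_{L^p(\R^n)}^{1/n}=\Big(\frac{1+\a^2}{p}\Big)^{\frac12}\Big(\frac{p-1}{\a^2}\Big)^{\frac{p-1}{2p}}>1,$$
and the same holds for the norm from $L^p$ to $L^{p,\infty}$.
\end{enumerate}
\end{theorem}

At the critical aperture the weak type survives, even with a logarithmic gain. Set $\Psi_\beta(s)=s^p\log^{-\beta}(e+s)$.

\begin{theorem}\label{weakr}
Let $\a>0$, $p=1+\a^2$ and $0\le\beta<1/2$. Then for all $n\ge1$ and $\la>0$,
\begin{equation}\label{orl}
|\{x\in\R^n:N_\a f(x)>\la\}|\le c_{\a,\beta}\int_{\R^n}\Psi_\beta(|f|/\la)\,dx.
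\end{equation}
If $\beta>1/2$, then (\ref{orl}) does not hold with a constant independent of $n$.
\end{theorem}

Since $N_\a$ increases with $\a$, the two theorems give the following.

\begin{cor}
The operator $N_\a$ is of strong type $(p,p)$ uniformly in $n$ if and only if $\a<\sqrt{p-1}$. It is of weak type $(p,p)$ uniformly in $n$ if and only if $\a\le\sqrt{p-1}$.
\end{cor}

In particular, the standard cone $|y-x|<t$ is critical for $L^2$. The norm of $N_1$ on $L^2(\R^n)$ is of order $n^{1/8}$, but its weak type $(2,2)$ constant is bounded.

We turn to infinitely many variables. Let $\T=\R/{\mathbb Z}$, and equip $\T^\infty$ with Haar measure. Let $Z,Z_1,Z_2,\dots$ be independent standard Gaussian variables. The Poisson semigroup of $\Delta=\sum_j\partial_j^2$ is given on Borel functions by
\begin{equation}\label{ptor}
P_tf(x)=\E f\big(x+t|Z|^{-1}(Z_1,Z_2,\dots)\big).
\end{equation}
Cones are defined by means of the $\ell^2$ norm $|h|$, which is the intrinsic distance for $\Delta$. (A different Fatou problem on $\T^\infty$, for polyharmonic extensions, is studied in \cite{AOS}.)

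\begin{theorem}\label{fatou}
Let $\a>0$ and $1\le p<\infty$. If $p\ge1+\a^2$, then for every $f\in L^p(\T^\infty)$ and a.e. $x$,
$$\lim_{t\to0,\ |h|<\a t}P_tf(x+h)=f(x).$$
If $p<1+\a^2$, then there is $0\le f\in L^p(\T^\infty)$ for which the corresponding upper limit is infinite a.e.
\end{theorem}

So in infinite dimensions, unlike in $\R^n$, the validity of Fatou's theorem depends on the aperture.

Let us describe the proofs. The mere boundedness for $\a<\sqrt{p-1}$ follows quickly from Wang's inequality, see (\ref{easy}) below. The difficulty is at the critical aperture. There the integral over the subordination parameter diverges, and no bound for the heat maximal operator can repair this.

We slide a cone until it touches the set $\{P_tf\ge1\}$. Harmonicity bounds the mean curvature of this set at the contact point in terms of two moments of the subordination parameter. This controls the volume distortion along the segment leading to the contact point, in the manner of Heintze and Karcher \cite{HK} and of the contact set method (see \cite{Sa}). The same two moments single out the times at which the heat extension of a power of $f$ grows along the segment fast enough to compensate for the distortion. The total amount of such growth is limited by an energy inequality.

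Section 2 collects the standard tools. In Section 3 we prove the key distributional estimate. The three theorems are proved in Section 4, and Section 5 lists what remains undecided.

\section{Preliminaries}
\subsection{The heat semigroup}
Let $H_b$ be the convolution with $\gamma_b(x)=(2\pi b)^{-n/2}e^{-|x|^2/2b}$, and let $H_*f=\sup_{b>0}|H_bf|$. We will use the subordination formula
\begin{equation}\label{sub}
P_tf=\int_0^\infty H_bf\,\frac{te^{-t^2/2b}}{\sqrt{2\pi b^3}}\,db=\int_0^\infty e^{-S/2}H_{t^2/S}f\,\frac{dS}{\sqrt{2\pi S}}
\end{equation}
and the maximal theorem (see \cite[Ch.~IV]{S1} or \cite{DGM})
\begin{equation}\label{max}
\|H_*\|_{L^s(\R^n)}\le s'=\frac{s}{s-1}\quad(1<s<\infty).
\end{equation}
We also need a form of the usual energy inequality.

\begin{lemma}\label{energy}
Let $G\ge0$ be bounded with bounded support, and let $L>0$. Set
$${\mathcal E}(z)=\int_0^\infty\frac{|\nabla H_bG(z)|^2}{H_bG(z)}\,\chi_{\{e^{2L}<H_bG(z)<e^{3L}\}}\,db.$$
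Then $\int_{\R^n}{\mathcal E}\le2L\int_{\R^n}G$.
\end{lemma}

\begin{proof}
Define $\Theta$ by $\Theta(0)=\Theta'(0)=0$ and $\Theta''(\rho)=\rho^{-1}\chi_{(e^{2L},e^{3L})}(\rho)$. Then $0\le\Theta(\rho)\le L\rho$, and $\Theta(H_bG)$ has compact support. By the heat equation,
$$-\frac{d}{db}\int_{\R^n}\Theta(H_bG)=\frac12\int_{\R^n}\Theta''(H_bG)|\nabla H_bG|^2.$$
It remains to integrate in $b$ and to use that $\int\Theta(H_bG)\le L\int G$.
\end{proof}

\subsection{A Harnack inequality}
For $1<q\le r$ set
$$\Lambda(q,r)=\Big(\frac rq\Big)^{\frac12}\Big(\frac{q-1}{r-1}\Big)^{\frac1{2q'}}.$$
With $\e=r/q-1$ we have $\Lambda(q,r)^2=(1+\e)(1+q'\e)^{-1/q'}$. Hence $\Lambda(q,r)>1$ for $r>q$, and
\begin{equation}\label{lam}
0\le\log\Lambda(q,r)\le q'\e^2/4.
\end{equation}

For $q=r$ the next lemma is the Euclidean case of Wang's inequality \cite{W}.

\begin{lemma}\label{har}
Let $1<q\le r$ and $f\ge0$. Then for all $x,y\in\R^n$ and $b>0$,
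$$H_bf(y)\le\Lambda(q,r)^n\big(H_{rb/q}(f^q)(x)\big)^{1/q}\exp\Big(\frac{|x-y|^2}{2(r-1)b}\Big).$$
\end{lemma}

\begin{proof}
Let $a=r/q$. By H\"older's inequality, $H_bf(y)$ is at most
$$\big(H_{ab}(f^q)(x)\big)^{1/q}\Big(\int_{\R^n}\gamma_b(z-y)^{q'}\gamma_{ab}(z-x)^{1-q'}dz\Big)^{1/q'}.$$
Completing the square, we find that the last integral equals
$$\Big(\frac{a^{q'}}{\nu}\Big)^{n/2}\exp\Big(\frac{q'(q'-1)|x-y|^2}{2\nu b}\Big),$$
where $\nu=q'a-q'+1=\frac{r-1}{q-1}$. This gives the claim.
\end{proof}

If $r>1+\a^2$ and $1<q\le r$, then Lemma \ref{har} and (\ref{sub}) imply
\begin{equation}\label{easy}
N_\a f\le\Big(1-\frac{\a^2}{r-1}\Big)^{-1/2}\Lambda(q,r)^n\big(H_*(|f|^q)\big)^{1/q}.
\end{equation}
Taking $1+\a^2<q=r<p$ and using (\ref{max}), we already obtain a dimension-free bound for $\a<\sqrt{p-1}$.

\subsection{Semiconcave functions}
The first part of the following statement is Alexandrov's theorem \cite[Theorem 14.25]{V}. The second part is the area formula for approximately differentiable maps \cite[3.1.8 and 3.2.5]{F}.

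\begin{prop}\label{alex}
Let $D$ be locally semiconcave on an open set $U\subset\R^n$. For a.e. $x\in U$ there is a symmetric matrix $B=B(x)$ such that, as $\xi\to0$,
\begin{align*}
D(x+\xi)&=D(x)+\langle\nabla D(x),\xi\rangle+\tfrac12\langle B\xi,\xi\rangle+o(|\xi|^2),\\
\nabla D(x+\xi)&=\nabla D(x)+B\xi+o(|\xi|),
\end{align*}
the latter along the points where $\nabla D$ exists. If $T_sx=x-s\nabla D(x)$ is injective on a Borel set $Y$ of such points $x$, then for any Borel $\Phi\ge0$,
$$\int_Y\Phi(T_sx)\,|\det(I-sB(x))|\,dx\le\int_{\R^n}\Phi.$$
\end{prop}

\section{A key estimate}
In this section we treat functions whose non-zero values have comparable logarithms. The constants $K_0,c,C,c_i,C_i$ are positive and depend only on $\a$. They can be chosen uniformly for $\a$ in a compact subset of $(0,\infty)$.

\begin{lemma}\label{key}
Let $K\ge K_0$, and suppose that all values of $f$ lie in $\{0\}\cup[e^K,e^{2K}]$. Then
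$$|\{N_\a f>1\}|\le\frac{C}{\sqrt K}\exp\Big(-\frac{cK}{\sqrt{n+K}}\Big)\int_{\R^n}f^{1+\a^2}.$$
\end{lemma}

The rest of the section is devoted to the proof. We take $K_0$ as large as needed without further mention. By monotone convergence, we may assume that $f$ has bounded support. Set
$$u(y,t)=P_tf(y),\quad p=1+\a^2,\quad L=\sqrt K,\quad q=p-\frac{\a^2}{2\sqrt{n+K}},\quad G=f^q.$$
Since $G\le e^{-(p-q)K}f^p$, it suffices to show that
\begin{equation}\label{goal}
|\{N_\a f>1\}|\le\frac CL\int_{\R^n}G.
\end{equation}
Observe that $q\ge1+\a^2/2$. Also, by (\ref{lam}), the number $A=\Lambda(q,p)^n$ satisfies $1\le A\le C$.

\subsection{Contact points}
Let $E=\{H_*G>e^L\}$. Applying (\ref{max}) with $s=1+1/K$ and using that $G^{1/K}\le e^{2p}$, we get
\begin{equation}\label{exc}
|E|\le CKe^{-L}\int_{\R^n}G\le\frac CL\int_{\R^n}G.
\end{equation}

The set $\{u\ge1\}\subset\R^{n+1}_+$ is bounded, and we may assume that it is not empty. Define
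$$D(x)=\inf\{|x-y|-\a t:\ u(y,t)\ge1\},\qquad X=\{D<0\}.$$
Then $D$ is $1$-Lipschitz and $\{N_\a f>1\}\subset X$. If $x\in X$, then $t$ is bounded away from zero along any minimizing sequence, and hence the infimum is attained. We call the minimizers $(y,t)$ the \emph{contact points} of $x$. Let $t(x)$ be the largest height $t$ of a contact point. This function is upper semicontinuous on $X$.

By the continuity of $u$,
\begin{equation}\label{cone}
u(y',t')\le1\quad\text{whenever}\quad|x-y'|-\a t'\le D(x).
\end{equation}
In particular, $u=1$ at every contact point.

Let $U=\{x\in X:u(x,-D(x)/\a)<1\}$. This is the open set of those $x\in X$ which have no contact point with $y=x$. It contains $X\setminus E$, because for $x\notin E$,
$$u(x,t)\le H_*f(x)\le e^{-(q-1)K}H_*G(x)<1.$$
By compactness, the distances $|x-y|$ to the contact points are locally bounded below on $U$. Hence $D$ is locally an infimum of functions with uniformly bounded second derivatives, and so it is locally semiconcave on $U$. If $D$ is differentiable at $x\in U$, then every contact point of $x$ satisfies
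\begin{equation}\label{dir}
\frac{y-x}{|y-x|}=-\nabla D(x).
\end{equation}

Let $Y\subset X\setminus E$ be a Borel set of full measure in $X\setminus E$ on which the expansions of Proposition \ref{alex} hold. By (\ref{exc}), it remains to estimate $|Y|$.

Until Section \ref{compl} we fix $x\in Y$ and its contact point $(y,t)$ with $t=t(x)$. We write
$$d=d(x)=|y-x|=\a t+D(x),\qquad \omega=(y-x)/d.$$

\subsection{The mean curvature at a contact point}
By (\ref{sub}) and since $u(y,t)=1$,
$$d\Prob=f(z)\gamma_b(z-y)\frac{te^{-t^2/2b}}{\sqrt{2\pi b^3}}\,dz\,db$$
is a probability measure on $\R^n\times(0,\infty)$. Consider the random variables
$$S=\frac{t^2}{b},\qquad V=\frac{t\langle z-y,\omega\rangle}{b},\qquad W=\a V-S.$$
The variable $S$ has the density $\mu(S)/\sqrt{2\pi S}$, where
$$\mu(S)=e^{-S/2}H_{t^2/S}f(y).$$

Let us show that $S$ is of size $K$. Since $\mu(S)\le e^{2K-S/2}$,
\begin{equation}\label{tail}
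\E\big(S^2\chi_{\{S>8K\}}\big)\le1,\quad\text{and so}\quad\E S^2\le65K^2.
\end{equation}
Next, apply Lemma \ref{har} with both exponents equal to $q_0=1+\a^2/4$. We have $f^{q_0}\le e^{-\a^2K/4}G$, $x\notin E$ and $d\le\a t$. Therefore,
$$\mu(S)\le e^{2S}\big(e^{L-\a^2K/4}\big)^{1/q_0}\le e^{2S-3c_0K},\qquad c_0=\frac{\a^2}{16q_0}.$$
It follows that $\Prob(S\le c_0K)\le1/2$. Thus, setting $S_*=\E S^2/\E S$, we obtain
\begin{equation}\label{size}
c_0K/2\le\E S\le S_*\le CK.
\end{equation}

For $a\in\R$ and $h>-1$, by (\ref{sub}),
\begin{equation}\label{shift}
u\big(y+at\omega,(1+h)t\big)=(1+h)\,\E\exp\Big(aV-hS-\frac{a^2+h^2}2S\Big).
\end{equation}
We may differentiate under the expectation, since $f$ is bounded. For $a=\a h$ the right-hand side is $(1+h)\E\exp(hW-ph^2S/2)$. By (\ref{cone}), this function has a local maximum at $h=0$. Hence
\begin{equation}\label{mom}
\E W=-1,\qquad\E W^2\le p\,\E S+2\le CK.
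\end{equation}
Further, (\ref{shift}) shows that at the point $(y,t)$,
$$t\,\partial_\omega u=\E V=\frac{\E S-1}{\a}>0,\qquad t^2(\partial_\omega^2u+\partial_t^2u)=\E(V^2+S^2-4S).$$

By (\ref{cone}), $\partial_\eta u(y,t)=0$ for $\eta\perp\omega$. Define a quadratic form on $\omega^\perp$ by
$${\mathcal Q}(\eta)=-\frac{\partial_\eta^2u(y,t)}{\partial_\omega u(y,t)}.$$
This is the second fundamental form of the surface $\{u(\cdot,t)=1\}$ at $y$. Since $u$ is harmonic, $\tr{\mathcal Q}=(\partial_\omega^2u+\partial_t^2u)/\partial_\omega u$. Substituting $\a V=S+W$ gives
$$\a t\tr{\mathcal Q}=\frac{\E(pS^2+2SW+W^2-4\a^2S)}{\E S-1}.$$
By (\ref{tail}) and (\ref{mom}), $\E(SW)\le CK^{3/2}$. Along with (\ref{size}), this yields
\begin{equation}\label{curv}
\a t\tr{\mathcal Q}\le k,\quad\text{where}\quad k=pS_*+C_1L.
\end{equation}
Note that $c_0K/2\le k\le C_2K$.

\subsection{The Jacobian}
Let $B=B(x)$ and $J_s(x)=\det(I-sB)$. We claim that
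\begin{equation}\label{jac}
J_s(x)\ge e^{-ks/(\a t)}\quad(0<s<d).
\end{equation}

By (\ref{dir}), $|\nabla D|=1$ a.e. in $U$, and hence $B\omega=0$. Let $\xi,\eta\perp\omega$ be small. By the implicit function theorem, $u(y',t)=1$ at some point
$$y'=y+\eta+\big(\tfrac12{\mathcal Q}(\eta)+o(|\eta|^2)\big)\omega.$$
Expanding both sides of $D(x+\xi)\le|y'-x-\xi|-\a t$ to the second order, we obtain
\begin{equation}\label{forms}
\langle B\xi,\xi\rangle\le{\mathcal Q}(\eta)+\frac{|\xi-\eta|^2}{d}\quad(\xi,\eta\perp\omega).
\end{equation}

Let $\eta_i$ be an orthonormal basis of $\omega^\perp$ with $B\eta_i=\kappa_i\eta_i$. Taking $\eta=0$ in (\ref{forms}) gives $\kappa_i\le1/d$. Hence $a_i=(1-s\kappa_i)^{-1}$ is positive. Now take $\eta=\eta_i$ and $\xi=a_i\eta_i$. Since $s<d$,
$${\mathcal Q}(\eta_i)\ge a_i^2\kappa_i-\frac{(a_i-1)^2}{s}=\frac{a_i-1}{s}\ge\frac{\log a_i}{s}.$$
Summing over $i$ and using (\ref{curv}) proves (\ref{jac}).

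\subsection{The energy along the segment}
Let ${\mathcal E}$ be as in Lemma \ref{energy}. For $0\le s\le d$ set
$$\si=\si(s)=1-\frac{d-s}{\a t}=\frac{s-D(x)}{\a t}\in(0,1].$$
Our aim is the estimate
\begin{equation}\label{ray}
\int_0^d{\mathcal E}(x+s\omega)e^{-k\si(s)}\,ds\ge ct.
\end{equation}

We first select the relevant values of $S$. Write $S=S_*+Lv$, and let
$${\mathcal G}=\{v\ge-1:\ S\le8K,\ \mu(S)\ge Ae^{-L}\}.$$
For $v\in{\mathcal G}$ we have $S\ge c_0K/4$ and $v\le8L$. By the definition of $S_*$,
$$\E\big(S(S-S_*+L)\big)=L\,\E S\ge c_0L^3/2.$$
The integrand is negative for $v<-1$, and it never exceeds $S^2$. By (\ref{tail}), the range $S>8K$ contributes at most $1$. The values $S\le8K$ with $\mu(S)<Ae^{-L}$ contribute at most $CK^{5/2}e^{-L}\le1$. Finally, the contribution of ${\mathcal G}$ is at most $CL^3\int_{\mathcal G}(1+v)\mu(S)\,dv$. So the last integral is bounded below. Set $c_1=\min(\frac1{16},\frac1{2C_2})$. By H\"older's inequality,
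\begin{equation}\label{sel}
\int_{\mathcal G}\mu(S)^qe^{c_1v}\,dv\ge c.
\end{equation}

Fix $v\in{\mathcal G}$, and let
$$\rho(s)=H_bG(x+s\omega),\qquad b=\frac{pt^2}{qS}.$$
The distance from $x+s\omega$ to $y$ is $\a t(1-\si)$. Hence Lemma \ref{har} with $r=p$ gives
\begin{equation}\label{low}
\rho(s)\ge\big(\mu(S)/A\big)^q\exp\big(qS(\si-\si^2/2)\big)\quad(0\le s\le d).
\end{equation}
Since $x\notin E$, we have $\rho(0)\le e^L$. In particular,
\begin{equation}\label{upmu}
\big(\mu(S)/A\big)^q\le e^L.
\end{equation}

Let $\si_1=32/(c_0L)<1$. If $\si(s)\ge\si_1$, then by (\ref{low}),
$$\log\rho(s)\ge-qL+qc_0K\si_1/8\ge3L.$$
Consequently, there is an open interval ${\mathcal I}\subset(0,d)$ such that $\si\le\si_1$ and $2L<\log\rho<3L$ on ${\mathcal I}$, and $\log\rho$ equals $2L$ and $3L$ at its endpoints. Its length is at most $\a t\si_1\le Ct/L$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
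\int_{\mathcal I}|(\log\rho)'|^2ds\ge cL^3/t.
\end{equation}

Let us check that
\begin{equation}\label{comp}
\rho(s)e^{-k\si}\ge c\,\mu(S)^qe^{c_1v}\quad(s\in{\mathcal I}).
\end{equation}
If $\si\le1/(2C_2L)$, then $k\si\le L/2$. So the left-hand side is at least $e^{3L/2}$, and (\ref{comp}) follows from (\ref{upmu}) and $c_1v\le L/2$. Suppose now that $1/(2C_2L)\le\si\le\si_1$. By the definition of $k$,
$$qS(\si-\si^2/2)-k\si=qL\si v-(p-q)S_*\si-C_1L\si-qS\si^2/2.$$
Each of the last three terms is bounded, since $\si\le C/L$ and $p-q\le C/L$. The first term is at least $c_1v-C$, since $v\ge-1$. Thus (\ref{comp}) follows from (\ref{low}).

Combining (\ref{cs}) and (\ref{comp}), we obtain
$$\int_{\mathcal I}\frac{|\nabla H_bG(x+s\omega)|^2}{H_bG(x+s\omega)}e^{-k\si}\,ds\ge\frac{cL^3}{t}\mu(S)^qe^{c_1v}.$$
Also, $|db/dv|\ge t^2L/S^2\ge ct^2/L^3$ on ${\mathcal G}$. Integrating in $b$ and applying (\ref{sel}) proves (\ref{ray}).

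\subsection{Completion of the proof}\label{compl}
By (\ref{dir}), $x+s\omega=T_sx$. From (\ref{jac}), (\ref{ray}) and $k\ge c_0K/2$, we get that for all $x\in Y$,
\begin{equation}\label{pt}
1\le\frac{C}{t(x)}\exp\Big(\frac{cKD(x)}{t(x)}\Big)\int_0^{d(x)}{\mathcal E}(T_sx)J_s(x)\,ds.
\end{equation}

Fix $s>0$. Let $x\in Y$ be such that $d(x)>s$, and set $z=T_sx$. Then $D(z)\le|z-y|-\a t=D(x)-s$. Since $D$ is $1$-Lipschitz, equality holds. Hence $(y,t)$ is a contact point of $z$, and by the triangle inequality every contact point of $z$ is a contact point of $x$. By (\ref{dir}), a contact point of $x$ is determined by its height. Therefore, $(y,t)$ is the unique highest contact point of $z$. It follows that
$$t(z)=t(x),\qquad D(z)+s=D(x)<0,\qquad x=z-s\frac{y-z}{|y-z|}.$$
In particular, $T_s$ is injective on $\{x\in Y:d(x)>s\}$.

Integrate (\ref{pt}) over $Y$, and apply Proposition \ref{alex} for each $s$. By Lemma \ref{energy},
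\begin{align*}
|Y|&\le C\int_X{\mathcal E}(z)\int_0^{-D(z)}\exp\Big(\frac{cK(D(z)+s)}{t(z)}\Big)\frac{ds}{t(z)}\,dz\\
&\le\frac CK\int_{\R^n}{\mathcal E}\le\frac CL\int_{\R^n}G.
\end{align*}
This proves (\ref{goal}), and with it Lemma \ref{key}.\qed

\section{Proofs of the theorems}
\subsection{The upper bounds}
Assume first that $\delta=p-1-\a^2\ge0$. Let $f\ge0$ and $\la>0$. Set
$$K_m=2^mK_0,\qquad\Omega_m=\{e^{K_m}\la<f\le e^{2K_m}\la\}\quad(m\ge0).$$
Then $N_\a f\le e^{K_0}\la+\sum_mN_\a(f\chi_{\Omega_m})$.

Take $0<\e_m\le1$ with $\sum_m\e_m\le M$. Lemma \ref{key} applies to $f\chi_{\Omega_m}/(\e_m\la)$ with $K=K_m+\log(1/\e_m)$. The constant in that lemma decreases in $K$. Hence
\begin{equation}\label{sum}
|\{N_\a f>(e^{K_0}+M)\la\}|\le\frac{C}{\la^p}\sum_{m=0}^\infty\frac{e^{-\phi(K_m)}}{\e_m^pK_m^{1/2}}\int_{\Omega_m}f^p,
\end{equation}
where $\phi(K)=\delta K+cK/\sqrt{n+K}$.

Let $\delta=0$ and $\e_m=(m+1)^{-2}$. If $\beta<1/2$, then $\e_m^{-p}K_m^{-1/2}\le c_{\a,\beta}K_m^{-\beta}$. Since $\log(e+f/\la)\simeq K_m$ on $\Omega_m$ and $\Psi_\beta(2s)\le2^p\Psi_\beta(s)$, (\ref{sum}) implies (\ref{orl}).

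We turn to the upper bound in Theorem \ref{mainr}(i). As $N_\a$ increases with $\a$, we may assume that $\a\ge\frac12\sqrt{p-1}$. Then all constants depend only on $p$. Set
$$K_*=\min(1/\delta,\sqrt n),\qquad\e_m=\min(K_m/K_*,K_*/K_m)^{\frac1{4p}}.$$
We have $\sum_m\e_m\le c_p$, and $\phi(K)\ge c\sqrt{K/K_*}$ for $K\ge K_*$. Multiply (\ref{sum}) by $\la^{p-1}$ and integrate in $\la$. For each $x$ with $0<f(x)<\infty$, the set $\{\la:x\in\Omega_m\}$ has $d\la/\la$-measure $K_m$. Therefore,
\begin{align*}
\|N_\a\|_{L^p(\R^n)}^p&\le C\sum_{K_m\le K_*}(K_*K_m)^{1/4}+CK_*^{1/2}\sum_{K_m>K_*}\Big(\frac{K_m}{K_*}\Big)^{3/4}e^{-c\sqrt{K_m/K_*}}\\
&\le CK_*^{1/2},
\end{align*}
as required.

Finally, let $p<1+\a^2$. By (\ref{easy}) and (\ref{max}),
$$\limsup_{n\to\infty}\|N_\a\|_{L^p(\R^n)}^{1/n}\le\Lambda(q,r)\quad(1<q<p,\ r>1+\a^2).$$
Letting $q\to p$ and $r\to1+\a^2$ gives the upper bound in Theorem \ref{mainr}(ii), since the number appearing there is $\Lambda(p,1+\a^2)$.

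\subsection{The lower bounds}
By continuity, the definition of $N_\a$ does not change if we allow $|y-x|=\a t$. Let $g(x)=e^{-|x|^2/2}$, so that
\begin{equation}\label{gauss}
H_bg(y)=(1+b)^{-n/2}\exp\Big(-\frac{|y|^2}{2(1+b)}\Big).
\end{equation}

\begin{lemma}\label{example}
Let $\a^2\le p-1$, and suppose that $K=K_*$ is larger than a constant depending on $p$. There is $M=M(p)$ such that the function
$$f=g\chi_\Sigma,\qquad\Sigma=\big\{z:\big||z|^2-n/p\big|\le M\sqrt K\big\},$$
satisfies $N_\a f(x)\ge c_pg(x)$ whenever $K\le|x|^2-n/p\le2K$.
\end{lemma}

\begin{proof}
The implicit constants below depend only on $p$. Let $\theta=\sqrt{p-1}$ and $|x|^2=n/p+a$. Set
$$\tau=\frac{\theta a}{p},\qquad t=\frac{\tau}{|x|},\qquad y=\Big(1-\frac{\a\tau}{|x|^2}\Big)x.$$
Then $|x-y|=\a t$. Let $\theta\tau\le S\le\theta\tau+\sqrt K$ and $b=t^2/S$. Since $K^2\le n$ and $(\theta-\a)K=O(1)$, we have $b=O(K/n)$ and
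$$|y|^2=|x|^2-2\theta\tau+O(1),\quad nb=\frac{p\tau^2}{S}+O(1),\quad b|y|^2=\frac{\tau^2}{S}+O(1).$$
By (\ref{gauss}) and since $nb^2=O(1)$,
\begin{align*}
\log\big(e^{-S/2}H_bg(y)\big)&=-\frac S2-\frac{nb}2-\frac{|y|^2}2+\frac{b|y|^2}2+O(1)\\
&=-\frac{|x|^2}2-\frac{(S-\theta\tau)^2}{2S}+O(1)=\log g(x)+O(1).
\end{align*}

Further, $H_bf(y)=H_bg(y)\Prob(\zeta\in\Sigma)$, where $\zeta$ is a Gaussian vector with mean $y/(1+b)$ and covariance $\frac{b}{1+b}I$. Using that $\tau^2/S=\tau/\theta+O(\sqrt K)$, we get
$$\E|\zeta|^2=|y|^2-2b|y|^2+nb+O(1)=\frac np+a-\frac{p\tau}{\theta}+O(\sqrt K)=\frac np+O(\sqrt K).$$
The variance of $|\zeta|^2$ is at most $4b|y|^2+2nb^2=O(K)$. By Chebyshev's inequality, $\Prob(\zeta\in\Sigma)\ge1/2$ for a suitable $M$. The chosen range of $S$ has $dS/\sqrt S$-measure at least $c_p$. So (\ref{sub}) gives $P_tf(y)\ge c_pg(x)$.
\end{proof}

Under the probability measure $g^p\,dx/\|g\|_{L^p}^p$, the variable $p|x|^2$ has the $\chi^2$ distribution with $n$ degrees of freedom. For $n\ge2$ its density is at most $Cn^{-1/2}$ everywhere, and at least $c_pn^{-1/2}$ on $[n,n+2p\sqrt n]$. Hence, in the setting of Lemma \ref{example},
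\begin{equation}\label{norms}
\|f\|_{L^p}^p\le CK^{1/2}n^{-1/2}\|g\|_{L^p}^p,\qquad\|N_\a f\|_{L^p}^p\ge cKn^{-1/2}\|g\|_{L^p}^p.
\end{equation}
This proves the lower bound in Theorem \ref{mainr}(i) when $K_*$ is large. For bounded $K_*$ it is enough to note that $\|N_\a\|_{L^p(\R^n)}\ge1$.

Now let $p=1+\a^2$, so that $K=\sqrt n$. Take $\la=c'e^{-(n/p+K)/2}$ with a small $c'=c'(p)$. Then $N_\a f>\la$ on the shell $K\le|x|^2-n/p\le K+1$, whose measure is at least $c\la^{-p}n^{-1/2}\|g\|_{L^p}^p$. On the other hand, $f/\la\ge e^{K/3}$ on $\Sigma$ for large $n$. By (\ref{norms}),
$$\int_{\R^n}\Psi_\beta(f/\la)\le CK^{1/2-\beta}\la^{-p}n^{-1/2}\|g\|_{L^p}^p.$$
Thus (\ref{orl}) cannot hold uniformly in $n$ if $\beta>1/2$, and Theorem \ref{weakr} is proved.

It remains to consider the case $r=1+\a^2>p$. Set
$$b=\frac{r-p}{r(p-1)},\qquad R=\Big(\frac{1+rb}{p}\Big)^{1/2},\qquad\tau=\frac{\a bR}{1+rb}.$$
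Then $\a\tau<R$ and
$$\frac{\tau^2}{b}+\frac{(R-\a\tau)^2}{1+b}=\frac{R^2}{1+rb}=\frac1p.$$
Given $|x|\le R\sqrt n$, take $t=\tau\sqrt n$ and $y=(1-\a\tau/R)x$. Then $|x-y|\le\a t$. Restrict the second integral in (\ref{sub}) to $t^2/b\le S\le t^2/b+1$, where $t^2/S=b+O(1/n)$. By (\ref{gauss}),
$$N_\a g(x)\ge cn^{-1/2}\big(e^{1/p}(1+b)\big)^{-n/2}.$$
The ball of radius $R\sqrt n$ has volume at least $cn^{-1/2}(2\pi eR^2)^{n/2}$, and $\|g\|_{L^p}^p=(2\pi/p)^{n/2}$. Therefore,
$$\frac{\|N_\a g\|_{L^{p,\infty}}}{\|g\|_{L^p}}\ge\frac cn\Big(\frac{(1+rb)^{1/p}}{1+b}\Big)^{n/2}=\frac cn\Lambda(p,r)^n,$$
where we used that $1+rb=\frac{r-1}{p-1}$ and $1+b=\frac{p(r-1)}{r(p-1)}$. This completes the proof of Theorem \ref{mainr}.

\subsection{Proof of Theorem \ref{fatou}}
For a Borel function $f$ on $\T^\infty$ set
$$N_\a f(x)=\sup_{|h|<\a t}P_t|f|(x+h).$$
The law of $h+t|Z|^{-1}(Z_1,Z_2,\dots)$ is a mixture of Gaussian measures with mean $h$. By the Cameron--Martin formula and (\ref{sub}), it is continuous in total variation as a function of $(h,t)\in\ell^2\times(0,\infty)$. Hence $P_t|f|(x+h)$ is lower semicontinuous in $(h,t)$, and the supremum may be taken over a fixed countable dense subset of the cone. In particular, $N_\a f$ is measurable, and it vanishes a.e. if $f$ does.

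Since $\T^\infty$ has finite measure, it suffices to prove the first assertion for $p=1+\a^2$. We claim that
\begin{equation}\label{wtor}
|\{x\in\T^\infty:N_\a f(x)>\la\}|\le c_\a\la^{-p}\|f\|_{L^p(\T^\infty)}^p.
\end{equation}
It is enough to consider a maximum over finitely many pairs $(h,t)$. Each operator $f\mapsto P_tf(\cdot+h)$ is a contraction on $L^p$. So we may also assume that $f\ge0$ is bounded and depends only on $x_1,\dots,x_n$. Then (\ref{ptor}) is the Poisson integral in $\R^n$ of the periodic function $f$.

Apply (\ref{orl}) with $\beta=0$ to $f\chi_{[-R,R]^n}$. On the cube $[-R+\sqrt R,R-\sqrt R]^n$ this truncation changes the finite maximum by $o(1)$, uniformly as $R\to\infty$. Dividing by $(2R)^n$ and passing to the limit gives (\ref{wtor}). For trigonometric polynomials the convergence in Theorem \ref{fatou} holds everywhere. They are dense in $L^p$, and so (\ref{wtor}) yields a.e. convergence for all $f\in L^p$.

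Suppose now that $p<1+\a^2$; we may assume that $p>1$. We use independent copies, as in the maximal principle of Stein and Sawyer (see \cite{Saw}). By Theorem \ref{mainr}(ii), for each $j\ge1$ there are $n_j$ and $f_j\ge0$ on $\R^{n_j}$ with
$$|\{N_\a f_j>j\}|>4^j\|f_j\|_{L^p}^p.$$
After a truncation and a dilation, we obtain the following. The function $f_j$ is supported in $(-\frac12,\frac12)^{n_j}$. This cube contains a set $E_j$ with $|E_j|>4^j\|f_j\|_{L^p}^p$. For each $x\in E_j$ there are $t<1/j$ and $|h|<\a t$ such that $P_tf_j(x+h)>j$. Periodization only increases the Poisson integral, so we may regard $f_j$ and $E_j$ as defined on $\T^{n_j}$.

For each $j$ take $\lceil1/|E_j|\rceil$ copies of $f_j$, placing all the copies in pairwise disjoint blocks of coordinates of $\T^\infty$. Let $f$ be the supremum of all of them. Then $\int f^p\le2\sum_j4^{-j}<\infty$. The union of the corresponding copies of $E_j$ has measure at least $1-1/e$, and these unions are independent for different $j$. By the Borel--Cantelli lemma, a.e. $x$ belongs to infinitely many of them. At every such $x$ the upper limit of $P_tf(x+h)$ in the cone is infinite.\qed

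\section{Concluding remarks}
The threshold is a feature of the Poisson kernel. For the heat semigroup, Lemma \ref{har} gives
$$\sup_{|y-x|<\a\sqrt b}|H_bf(y)|\le e^{\frac{\a^2}{2(q-1)}}\big(H_*(|f|^q)(x)\big)^{1/q}\quad(q>1).$$
Thus parabolic regions of any aperture admit dimension-free bounds for all $p>1$.

Two finer questions are not answered by our arguments. First, we do not know whether (\ref{orl}) holds for $\beta=1/2$. By Lemmas \ref{key} and \ref{example}, this is the exact exponent for a single block $e^K\le f/\la\le e^{2K}$, and the loss comes only from adding the blocks in (\ref{sum}). A gain of the same form $(\log)^{-1/2}$ appears in the estimates of Eldan and Lee \cite{EL} and Lehec \cite{Le} for the Ornstein--Uhlenbeck semigroup at a fixed time.

Second, for $\a>\sqrt{p-1}$ we have determined the norm only up to a factor $e^{o(n)}$. It is natural to ask whether it is comparable to $\Lambda(p,1+\a^2)^n$.

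\begin{thebibliography}{99}

\bibitem{AOS}
A. Aleman, J.-F. Olsen and E. Saksman, {\it Fatou and brother Riesz theorems in the infinite-dimensional polydisc}, J. Anal. Math. {\bf 137} (2019), 429--447.

\bibitem{CW}
V. Ciccone and B. Wr\'obel, {\it High-dimensional limits and extremizers for maximal functions associated with log-concave densities}, preprint, arXiv:2607.06041.

\bibitem{DGM}
L. Deleaval, O. Gu\'edon and B. Maurey, {\it Dimension free bounds for the Hardy--Littlewood maximal operator associated to convex sets}, Ann. Fac. Sci. Toulouse Math. {\bf 27} (2018), 1--198.

\bibitem{EL}
R. Eldan and J.R. Lee, {\it Regularization under diffusion and anticoncentration of the information content}, Duke Math. J. {\bf 167} (2018), 969--993.

\bibitem{F}
H. Federer, Geometric measure theory, Springer-Verlag, 1969.

\bibitem{GRW}
M. Gordina, M. R\"ockner and F.-Y. Wang, {\it Dimension-independent Harnack inequalities for subordinated semigroups}, Potential Anal. {\bf 34} (2011), 293--307.

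\bibitem{GM}
L. Grafakos and S. Montgomery-Smith, {\it Best constants for uncentred maximal functions}, Bull. London Math. Soc. {\bf 29} (1997), 60--64.

\bibitem{HK}
E. Heintze and H. Karcher, {\it A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf 11} (1978), 451--470.

\bibitem{X}
{\it The Lebesgue differentiation theorem in infinite dimensions}, preprint, arXiv:2612.15441.

\bibitem{Le}
J. Lehec, {\it Regularization in $L_1$ for the Ornstein--Uhlenbeck semigroup}, Ann. Fac. Sci. Toulouse Math. {\bf 25} (2016), 191--204.

\bibitem{Sa}
O. Savin, {\it Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations {\bf 32} (2007), 557--578.

\bibitem{Saw}
S. Sawyer, {\it Maximal inequalities of weak type}, Ann. of Math. {\bf 84} (1966), 157--174.

\bibitem{SpS}
D. Spector and C.B. Stockdale, {\it The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, preprint, arXiv:2609.05377.

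\bibitem{S1}
E.M. Stein, Topics in harmonic analysis related to the Littlewood--Paley theory, Princeton Univ. Press, 1970.

\bibitem{S2}
E.M. Stein, Singular integrals and differentiability properties of functions, Princeton Univ. Press, 1970.

\bibitem{S3}
E.M. Stein, {\it Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. {\bf 9} (1983), 71--73.

\bibitem{SS}
E.M. Stein and J.-O. Str\"omberg, {\it Behavior of maximal functions in $\R^n$ for large $n$}, Ark. Mat. {\bf 21} (1983), 259--269.

\bibitem{V}
C. Villani, Optimal transport. Old and new, Springer-Verlag, 2009.

\bibitem{W}
F.-Y. Wang, {\it Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields {\bf 109} (1997), 417--424.

\end{thebibliography}
\end{document}
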